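\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the Cao--Fang--Yao theorem]{A short proof of the Cao--Fang--Yao averaging theorem for type ${\rm II}_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L10, 46L36}
\keywords{scalar compressions, finite sums of projections, Dixmier averaging, type ${\rm II}_1$ factors}

\begin{abstract}
Let $X$ be a self-adjoint element of a type ${\rm II}_1$ factor $(\M,\tau)$. Cao, Fang and Yao proved that there is a finite partition of the identity into projections $E_1,\dots,E_N$ with $E_jXE_j=\tau(X)E_j$. We give a short direct construction of such a partition, using only spectral theory, comparison of projections and the finite Fourier transform. It also bounds the number of projections: if $X\neq0$ and $\tau(X)=0$, then $N=O\bigl(\|X\|^2/\tau(|X|)^2\bigr)$. The three applications found by Cao, Fang and Yao, to finite sums of projections, real parts of nilpotents and Dixmier averaging, each follow in a few lines.
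\end{abstract}

\maketitle

\section{Introduction}

When can an operator be written as a finite block matrix whose diagonal entries are all the same scalar? For a complex matrix this is always possible, and the scalar is the normalized trace \cite{Fil}. One finds a unit vector at which the quadratic form takes this value, passes to the orthogonal complement, and repeats. In a type ${\rm II}_1$ factor such an exhaustion need not stop, and the difficulty is to manage with finitely many blocks.

For a positive operator of trace one, the question amounts to writing the operator as a finite sum of projections; see Choi and Wu \cite[Proposition 1.5]{CW} and \cite[Lemma 3.2]{CFY}. Halpern, Kaftal, Ng and Zhang \cite{HKNZ} showed that a diagonalizable positive element of a type ${\rm II}_1$ factor is such a sum if its trace exceeds that of its range projection. Cao, Fang and Yao then settled the question for all self-adjoint elements.

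\begin{thm}[Main Theorem, {\cite[Theorem 1.1]{CFY}}]\label{main}
For every self-adjoint element $X$ of a type ${\rm II}_1$ factor $(\M,\tau)$ there is an integer $N\geq1$ such that the following hold.
\begin{enumerate}
\item There are mutually orthogonal nonzero projections $E_1,\dots,E_N\in\M$ with sum $I$ such that $E_jXE_j=\tau(X)E_j$ for each $j$.
\item For some finite dimensional abelian von Neumann subalgebra $\B$ of $\M$, the trace preserving conditional expectation onto $\B'\cap\M$ sends $X$ to $\tau(X)I$.
\item Some unitary $U\in\M$ satisfies $\frac1N\sum_{j=0}^{N-1}U^{*j}XU^j=\tau(X)I$.
\item Some unitary $W\in\M$ satisfies $W^N=I$ and $\frac1N\sum_{j=0}^{N-1}W^{*j}XW^j=\tau(X)I$.
\end{enumerate}
\end{thm}

Wen, Fang and Yao \cite{WFY} deduced from this a version for finitely many arbitrary elements, and hence that elements of trace zero are single commutators. Their version is used in turn in \cite{Wang,WWZ}. All these papers rest on the proof in \cite{CFY}, which is the only earlier proof known to us. That proof goes through sums of projections and has three substantial inputs: the Goldstein--Paszkiewicz theorem on linear combinations of projections \cite{GP}, several results of \cite{HKNZ}, and the theorem on strong sums of projections from \cite{CFY0}. Some twenty lemmas then turn infinite sums into finite ones.

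The proof given here uses none of these inputs and works with $X$ directly. Suppose that $\tau(X)=0$. A block diagonal matrix whose entries add up to zero acquires a zero diagonal when it is conjugated by the Fourier matrix. We show that a corner of $X$ of trace zero can be completed to such a matrix by borrowing part of another corner. We then write $X$ as a direct sum of a sequence of pieces of trace zero, and let what remains of each piece borrow from the next. Only neighbouring steps interact, so all the even steps can share one finite set of blocks, and all the odd steps another.

The construction gives an explicit bound for $N$ (Theorem \ref{quant}), and a small variation makes the $E_j$ equivalent (Remark \ref{equal}). For completeness we also derive the three applications in \cite{CFY}.

\begin{thm}[\cite{CFY}]\label{sums}
A positive element $A$ of a type ${\rm II}_1$ factor $(\M,\tau)$ is a finite sum of projections of $\M$ exactly when $\tau(A)\geq\tau(R_A)$, where $R_A$ is its range projection.
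\end{thm}

\begin{thm}[\cite{CFY}]\label{nil}
In a type ${\rm II}_1$ factor, every self-adjoint element of trace zero is the real part of a nilpotent element.
\end{thm}

\begin{thm}[\cite{CFY}]\label{dix}
Given elements $X_1,\dots,X_n$ of a type ${\rm II}_1$ factor $(\M,\tau)$, one can find unitaries $U_1,\dots,U_k\in\M$ with $\frac1k\sum_{i=1}^kU_i^*X_jU_i=\tau(X_j)I$ for every $j$.
\end{thm}

Several of the devices we combine are known. Passing a remainder of trace zero along shrinking corners, and collecting alternate terms, goes back to work of Fack and de la Harpe on commutators \cite{FH,Fack}. A similar scheme is used for sums of projections in \cite{HKNZ}. Equalizing a diagonal by the Fourier matrix is classical, and is used for approximate paving in type ${\rm II}_1$ factors in \cite[Section 4]{Wang}. Precedents for the two preliminary lemmas are indicated where they are stated. What we add is the completion step, Lemma \ref{complete}, and its use to obtain an exact partition.

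Section 2 contains the preliminary lemmas. Section 3 contains the proof of the main theorem, followed by those of Theorems \ref{sums} and \ref{nil}. Theorem \ref{dix} is treated in Section 4.

\emph{Notation}. We fix a type ${\rm II}_1$ factor $\M$ with tracial state $\tau$; no separability is assumed. The spectral measure of a self-adjoint element $X$ is written $\chi_X$. Infinite sums of orthogonal projections converge strongly.

\section{Definitions and preliminary lemmas}

We use two standard facts (see \cite{KR} for background).
\begin{itemize}
\item[(F1)] Projections of equal trace are equivalent in $\M$.
\item[(F2)] Let $p$ be a projection commuting with $Y=Y^*\in\M$, and let $p'$ range over the subprojections of $p$ that commute with $Y$. Then $\tau(p')$ takes every value in $[0,\tau(p)]$. If $pY\geq0$, then $\tau(p'Y)$ takes every value in $[0,\tau(pY)]$.
\end{itemize}
The second holds because a maximal abelian subalgebra of $p\M p$ containing $pY$ has no minimal projections.

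\begin{defn}
A projection $e$ is \emph{$X$-null} if $eXe=0$.
\end{defn}

The first lemma says that the spectral slices of a contraction of trace zero have a bounded sum, however many slices are taken. The estimate is the familiar one for Riemann sums of a monotone function. A multiplicative reduction with a similar purpose appears in \cite[Lemma 2.1]{WWZ}.

\begin{lem}\label{slice}
Let $p,e$ be nonzero projections with $\tau(p)=k\tau(e)$ for an integer $k$. Let $Y=Y^*\in p\M p$ satisfy $\|Y\|\leq1$ and $\tau(Y)=0$. Then there are $v_1,\dots,v_k\in\M$ with $v_i^*v_i=e$ such that the projections $v_iv_i^*$ are mutually orthogonal, commute with $Y$ and have sum $p$, and
\[
\Bigl\|\sum_{i=1}^kv_i^*Yv_i\Bigr\|\leq2.
\]
\end{lem}

\begin{proof}
Cut the spectral distribution of $Y$ in $p\M p$ into $k$ consecutive parts of equal mass, dividing an eigenprojection whenever a cut falls inside it. This gives numbers $-1=t_0\leq t_1\leq\dots\leq t_k=1$ and a partition $p=p_1+\dots+p_k$ into projections of trace $\tau(e)$, commuting with $Y$, with
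\[
t_{i-1}p_i\leq Yp_i\leq t_ip_i.
\]
By (F1), choose $v_i$ with $v_i^*v_i=e$ and $v_iv_i^*=p_i$. Put $S=\sum_iv_i^*Yv_i$ and $\alpha=t_0+\dots+t_{k-1}$. Then $\alpha e\leq S\leq(\alpha+2)e$. Since $\tau(S)=\tau(Y)=0$, we have $\alpha\leq0\leq\alpha+2$, and so $\|S\|\leq2$.
\end{proof}

The second lemma realizes any small self-adjoint operator as a compression of $X$. It is an elementary counterpart of a theorem of Bourin \cite{Bou} for Hilbert space operators. Its last step, with scalar weights, also occurs in \cite[Lemma 2.5]{WWZ}.

\begin{lem}\label{compress}
Let $X=X^*\in\M$, let $\delta>0$, and let $e$ be a nonzero projection. Let $a\leq\chi_X[2\delta,\infty)$ and $b\leq\chi_X(-\infty,-2\delta]$ be projections of trace $2\tau(e)$ commuting with $X$. Then for every $Z=Z^*\in e\M e$ with $\|Z\|\leq\delta$ there is $v\in(a+b)\M e$ with $v^*v=e$ and $v^*Xv=Z$.
\end{lem}

\begin{proof}
By (F2), write $a=a_++a_-$ and $b=b_++b_-$, where the four projections have trace $\tau(e)$ and commute with $X$. Choose partial isometries $u,w$ with initial projection $e$ and final projections $a_+,b_+$. The element $T=|X-\delta I|(a_++b_+)$ is invertible in $(a_++b_+)\M(a_++b_+)$. For $y=T^{-1/2}(u+w)$ we have
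\[
y^*(X-\delta I)y=(u+w)^*(a_+-b_+)(u+w)=0,\qquad y^*y\geq2\|T\|^{-1}e.
\]
Thus $v_+=y(y^*y)^{-1/2}\in(a_++b_+)\M e$ satisfies $v_+^*v_+=e$ and $v_+^*Xv_+=\delta e$. The same argument with $X+\delta I$ gives $v_-\in(a_-+b_-)\M e$ with $v_-^*v_-=e$ and $v_-^*Xv_-=-\delta e$. Since $v_+^*v_-=v_+^*Xv_-=0$, the element
\[
v=v_+\Bigl(\frac{\delta e+Z}{2\delta}\Bigr)^{1/2}+v_-\Bigl(\frac{\delta e-Z}{2\delta}\Bigr)^{1/2}
\]
satisfies $v^*v=e$ and $v^*Xv=\frac12(\delta e+Z)-\frac12(\delta e-Z)=Z$.
\end{proof}

\section{Main theorem}

We begin with the completion step. The projection $p$ below need not commute with $X$.

\begin{lem}\label{complete}
Let $X=X^*\in\M$ with $\|X\|\leq1$, let $m\geq1$ be an integer, and put $L=2m^2+m$. Let $a\leq\chi_X[4/m,\infty)$ and $b\leq\chi_X(-\infty,-4/m]$ be projections commuting with $X$. Let $p$ be a projection orthogonal to $a+b$ with
\[
\tau(pX)=0,\qquad\tau(p)\leq m\min\{\tau(a),\tau(b)\}.
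\]
Then there is a projection $q\leq a+b$ such that $p+q$ is a sum of $L$ mutually orthogonal $X$-null projections, each of trace $\tau(p)/(2m^2)$.
\end{lem}

\begin{proof}
If $p=0$, take all the projections to be zero. Otherwise put $k=2m^2$ and fix a projection $e$ of trace $\tau(p)/k$. Lemma \ref{slice}, applied to $pXp$, gives $v_1,\dots,v_k$ such that $S=\sum_{i=1}^kv_i^*Xv_i$ has norm at most $2$.

Both $a$ and $b$ have trace at least $2m\tau(e)$. By (F2) there are mutually orthogonal projections $a_1,\dots,a_m\leq a$ and $b_1,\dots,b_m\leq b$ of trace $2\tau(e)$ commuting with $X$. For $1\leq j\leq m$, Lemma \ref{compress} with $\delta=2/m$ gives $v_{k+j}\in(a_j+b_j)\M e$ with $v_{k+j}^*v_{k+j}=e$ and $v_{k+j}^*Xv_{k+j}=-S/m$. Put $q=\sum_{j=1}^mv_{k+j}v_{k+j}^*$.

The partial isometries $v_1,\dots,v_L$ have initial projection $e$, and their final projections are orthogonal with sum $p+q$. Moreover,
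\[
\sum_{i=1}^Lv_i^*Xv_i=0,\qquad v_i^*Xv_j=0\quad(i\neq j).
\]
For $i,j\leq k$ the second relation holds because $v_jv_j^*$ commutes with $pXp$. In the other cases it holds because $a_1+b_1,\dots,a_m+b_m$ commute with $X$ and are orthogonal to $p$ and to each other.

Let $\omega$ be a primitive $L$th root of unity, and set $w_l=L^{-1/2}\sum_{j=1}^L\omega^{jl}v_j$ for $1\leq l\leq L$. The matrix $(L^{-1/2}\omega^{jl})$ is unitary, so the $w_l$ again have initial projection $e$ and orthogonal final projections with sum $p+q$. These final projections are $X$-null, because $w_l^*Xw_l=\frac1L\sum_jv_j^*Xv_j=0$.
\end{proof}

For scalar $X$, Theorem \ref{main} holds with $N=1$. The following statement covers all other cases.

\begin{thm}\label{quant}
Let $X=X^*\in\M$ be nonscalar, and let $m$ be an integer with
\[
m\geq\frac{12\,\|X-\tau(X)I\|}{\tau(|X-\tau(X)I|)}.
\]
Then {\rm(1)--(4)} of Theorem \ref{main} hold with some $N\leq4m^2+2m$.
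\end{thm}

\begin{proof}
After translating and scaling, we may assume that $\tau(X)=0$ and $\|X\|=1$. Put $L=2m^2+m$, $a=\chi_X[4/m,\infty)$ and $b=\chi_X(-\infty,-4/m]$. The positive and negative parts of $X$ both have trace $\tau(|X|)/2\geq6/m$. Hence $\tau(aX)\geq2/m$ and $-\tau(bX)\geq2/m$.

\emph{Step 1: splitting $X$.} By (F2), choose mutually orthogonal projections $a_n\leq a$ and $b_n\leq b$ $(n\geq1)$, commuting with $X$, such that
\[
\tau(a_nX)=-\tau(b_nX)=2^{1-n}/m.
\]
Since $4/m\leq|X|\leq1$ on $a+b$, both $\tau(a_n)$ and $\tau(b_n)$ lie between $2^{1-n}/m$ and $2^{-1-n}$. Put $r_n=a_n+b_n$ for $n\geq1$, and $r_0=I-\sum_{n\geq1}r_n$. Then $(r_n)_{n\geq0}$ is a partition of $I$ into projections commuting with $X$, with $\tau(r_n)\leq2^{-n}$, and for all $n\geq0$
\begin{equation}\label{chain}
\tau(r_nX)=0,\qquad\tau(r_n)\leq m\min\{\tau(ar_{n+1}),\tau(br_{n+1})\}.
\end{equation}

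\emph{Step 2: borrowing from the next piece.} Put $p_0=r_0$. Suppose that $p_n\leq r_n$ is a projection with $\tau(p_nX)=0$. By \eqref{chain}, Lemma \ref{complete} applies to $p_n$, $ar_{n+1}$ and $br_{n+1}$. It gives a projection $q_{n+1}\leq r_{n+1}$ and a partition
\[
p_n+q_{n+1}=e_{n,1}+\dots+e_{n,L}
\]
into $X$-null projections. In particular $\tau(q_{n+1}X)=-\tau(p_nX)=0$. So $p_{n+1}=r_{n+1}-q_{n+1}$ satisfies $\tau(p_{n+1}X)=0$, and the recursion continues. The projections $e_{n,l}$ are mutually orthogonal, and their sum is $p_0+\sum_{n\geq1}(q_n+p_n)=I$.

\emph{Step 3: collecting even and odd terms.} We have $e_{n,l}\leq r_n+r_{n+1}$, and the $r_n$ commute with $X$. Hence $e_{n,l}Xe_{n',l}=0$ when $|n-n'|\geq2$, as well as when $n=n'$. Therefore the $2L$ projections
\[
E_l=\sum_{n\text{ even}}e_{n,l},\qquad E_{L+l}=\sum_{n\text{ odd}}e_{n,l}\qquad(1\leq l\leq L)
\]
are $X$-null and form a partition of $I$. Discarding any that are zero, we obtain (1) with $N\leq2L$.

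The other assertions follow in the usual way \cite{CW,CFY}. Let $\B$ be the span of $E_1,\dots,E_N$. The trace preserving conditional expectation onto $\B'\cap\M$ is $Y\mapsto\sum_lE_lYE_l$, which gives (2). Let $\zeta$ be a primitive $N$th root of unity and put $W=\sum_l\zeta^lE_l$. Then $W$ is unitary, $W^N=I$, and
\[
\frac1N\sum_{j=0}^{N-1}W^{*j}XW^j=\sum_{k,l=1}^N\Bigl(\frac1N\sum_{j=0}^{N-1}\zeta^{(l-k)j}\Bigr)E_kXE_l=\sum_{l=1}^NE_lXE_l=\tau(X)I.
\]
This gives (4), and (3) with $U=W$.
\end{proof}

Theorem \ref{main} is now proved. The next two remarks are not used elsewhere.

\begin{rem}
Any bound for $N$ must depend on $X$. If $X$ is a nonzero projection, then (3) gives $X/N\leq\tau(X)I$, so $N\geq1/\tau(X)$. We do not claim that the quadratic bound is sharp.
\end{rem}

\begin{rem}\label{equal}
In Theorem \ref{quant} one can take $N=4m^2+2m$ and $\tau(E_j)=1/N$ for all $j$. Thus $X$ becomes an $N\times N$ matrix over $E_1\M E_1$ with constant diagonal $\tau(X)$.

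To see this we change Step 1, using Lyapunov's theorem that a finite nonatomic $\mathbb R^d$-valued measure has convex range (see \cite{Lin}). Put $s_0=1/4$ and $s_n=3\cdot2^{-n-2}$ for $n\geq1$. Then $\sum s_n=1$, $\sum(-1)^ns_n=0$ and $s_n\leq2s_{n+1}$. Let $\A$ be a maximal abelian subalgebra of $\M$ containing $X$. Repeated use of Lyapunov's theorem gives a partition $(r_n)_{n\geq0}$ of $I$ in $\A$ with $\tau(r_nT)=s_n\tau(T)$ for $T=I,X,a,b$. Since $\tau(a),\tau(b)\geq2/m$, condition \eqref{chain} holds, and Steps 2 and 3 apply unchanged.

By Lemma \ref{complete}, $\tau(e_{n,l})=\tau(p_n)/(2m^2)$ and $\tau(q_{n+1})=\tau(p_n)/(2m)$. Consequently
\[
0=\sum_{n\geq0}(-1)^n\tau(r_n)=\Bigl(1-\frac1{2m}\Bigr)\sum_{n\geq0}(-1)^n\tau(p_n).
\]
So the sums of $\tau(p_n)$ over even and over odd $n$ agree, and $E_1,\dots,E_{2L}$ all have the same trace.
\end{rem}

We turn to the first two applications. In \cite{CFY}, the sufficiency part of Theorem \ref{sums} is established on the way to the main theorem. Here it is a consequence.

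\begin{proof}[Proof of Theorem \ref{sums}]
If $A$ is a finite sum of projections $P_j$, then $\tau(R_A)=\tau(\bigvee_jP_j)\leq\sum_j\tau(P_j)=\tau(A)$.

Conversely, let $A\neq0$ and $\tau(A)\geq\tau(R_A)$. Choose an integer $n\geq\tau(A)$, regard $\M$ as the upper left corner of $M_n(\M)$, and extend $\tau$ to a trace of total mass $n$. Choose a projection $Q\geq R_A$ in $M_n(\M)$ with $\tau(Q)=\tau(A)$. Then $A$ has normalized trace one in the type ${\rm II}_1$ factor $QM_n(\M)Q$. Theorem \ref{main} gives a finite partition $Q=\sum_jE_j$ with $E_jAE_j=E_j$. Each $A^{1/2}E_j$ is a partial isometry, so the elements $A^{1/2}E_jA^{1/2}$ are projections. They add up to $A$, and they belong to $\M$ because they lie under $R_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}]
Let $X=X^*$ have trace zero, and take $E_1,\dots,E_N$ from Theorem \ref{main}. Following \cite{CFY}, use the upper triangular part of $X$: the element $Z=2\sum_{i<j}E_iXE_j$ satisfies $Z^N=0$ and $(Z+Z^*)/2=X$.
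\end{proof}

\section{Dixmier's averaging theorem for type ${\rm II}_1$ factors}

Call a map of the form $Y\mapsto\frac1k\sum_{i=1}^kU_i^*YU_i$, with unitaries $U_i\in\M$, an \emph{average}. Averages are linear, fix $I$, and preserve the trace and self-adjointness. A composition of averages is an average. The last application follows by the iteration used in \cite{CFY}.

\begin{proof}[Proof of Theorem \ref{dix}]
Passing to real and imaginary parts, we may take the $X_j$ self-adjoint. Let $\Phi_0$ be the identity map. Suppose that $\Phi_{j-1}$ is an average sending $X_i$ to $\tau(X_i)I$ for all $i<j$. By Theorem \ref{main}(3), some average $\Psi$ sends $\Phi_{j-1}(X_j)$ to $\tau(X_j)I$. Then $\Phi_j=\Psi\circ\Phi_{j-1}$ sends $X_i$ to $\tau(X_i)I$ for all $i\leq j$. The required average is $\Phi_n$.
\end{proof}

\end{document}
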